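# Semi-abelian varieties with the same reductions

Claude

*Autonomous unpublished manuscript*

Introduction
1. Review of semi-abelian varieties and their Galois representations
2. Frobenius elements and extension classes
3. Study of the extensions of a power of an elliptic curve
4. Proof of the main theorem

Bibliography

## Introduction

Let $G$ be a semi-abelian variety over a number field $k$, that is, an extension of an abelian variety $A$ by a torus $T$. When $T=0$, Faltings's isogeny theorem shows that the reductions of $G$ determine it up to isogeny. When $T\neq0$, counting points is not enough, since over a finite field every extension of $A$ by $T$ is isogenous to $A\times T$. The isomorphism class of a reduction does retain some information about the extension class. The problem is whether this information, collected over all primes, determines $G$ up to isogeny.

Call $G$ and $G'$ *locally isogenous* if there is an integer $N$ such that, for all primes $\mathfrak p$ in a set of density one, there is an isogeny of degree at most $N$ from the reduction of $G$ to that of $G'$ over $\overline{\mathbb F}_{\mathfrak p}$. Varieties isogenous over $\bar k$ are locally isogenous, and so are varieties whose reductions are isomorphic at almost all primes. We prove that *the reductions determine a semi-abelian variety up to geometric isogeny in dimension at most 3, that they do not in dimension 4, and that in dimension 5 they can leave infinitely many possibilities.*

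The proof of the positive statement runs as follows. The extension classes of $G$ and $G'$ form a point $b$ of an abelian variety. Let $B$ be the smallest abelian subvariety containing a non-zero multiple of $b$. By Kummer theory, $V_\ell B$ is the Lie algebra of the unipotent part of the Galois image. Each of its elements is a pair of matrices, and suitable Frobenius elements show that the two matrices are equivalent. This equivalence depends on the element. When the endomorphism ring of $A$ is commutative, the dependence is expressed by rational functions whose generic values are $\ell$-adic units for almost all $\ell$. Such functions are constant, and this gives a global isogeny.

The counterexamples use the fact that the points of a CM elliptic curve modulo a prime power form a cyclic module over its endomorphism ring. The precise statement is:

**0.1. Main theorem**

*(1) Let $G$ and $G'$ be semi-abelian varieties over $k$. Assume that $\operatorname{End}(A_{\bar k})$ is commutative or that $\dim T\le1$; one of these conditions holds whenever $\dim G\le3$. Then $G$ and $G'$ are isogenous over $\bar k$ if and only if they are locally isogenous.*

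*(2) Over $\mathbb Q(\sqrt{-3})$ there are two semi-abelian varieties of dimension 4, not isogenous over $\mathbb C$, whose reductions modulo $\mathfrak p^e$ are isomorphic for every prime $\mathfrak p\nmid102$ and every $e\ge1$.*

*(3) Over $\mathbb Q$ there are infinitely many semi-abelian varieties of dimension 5, pairwise non-isogenous over $\mathbb C$, whose reductions modulo $p^e$ are all isomorphic for every prime $p\nmid82$ and every $e\ge1$.*

The construction behind (3) also has a consequence for projective varieties:

**0.2. Corollary**

*There are infinitely many smooth projective schemes of relative dimension 3 over $\mathbb Z[1/246]$, pairwise non-isomorphic over $\mathbb C$, whose reductions modulo $p^e$ are all isomorphic for every prime $p\nmid246$ and every $e\ge1$.*

In (2) the torus has dimension 2 and the abelian quotient is the square of an elliptic curve. So (1) fails in the first case that its hypotheses exclude.

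For abelian varieties the isogeny criterion is due to Faltings [F83], and versions for geometric reductions were given by Khare and Larsen [KL20]. Jannsen [J95] extended Faltings's description of homomorphisms to 1-motives, so the Galois representation $V_\ell G$ determines $G$ up to isogeny. This representation is not semisimple in general, and the reductions only give the conjugacy class of each Frobenius element separately. Passing from such data to a global conjugacy is a question of the kind studied by Larsen for reductive groups [L94]. To our knowledge it has not been treated for semi-abelian varieties.

The closest earlier results concern reductions of points on a fixed abelian variety. Larsen's solution of the support problem [L03] gives the case $\dim T=1$ of (1) when the reductions are isomorphic at almost all primes. Weston [W03] showed that, for a commutative endomorphism ring, membership in a subgroup of the Mordell–Weil group is detected modulo primes up to torsion. The new difficulty in (1) is that the identification of the abelian quotients varies with $\mathfrak p$ and need not lift to characteristic zero.

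Without commutativity, Jossen and Perucca [JP10] and Banaszak and Krasoń [BK11] showed that membership is not detected. Our examples use their observation that the reduced Mordell–Weil group needs few generators, and Proposition 3.9 adapts the construction of [JP10]. Corollary 0.2 should be distinguished from Mazur's question on companions [M93], which concerns forms of a single complex variety.

Section 1 collects the results that we quote and gives a linear criterion for isogeny. In Section 2 we extract from the reductions the linear algebra needed for (1). The examples are constructed in Section 3, and the proofs are completed in Section 4.

Throughout, $k$ is a number field, $\bar k$ is its algebraic closure in $\mathbb C$, and $\operatorname{End}^0=\operatorname{End}\otimes\mathbb Q$ refers to endomorphisms over $\bar k$.

## 1. Review of semi-abelian varieties and their Galois representations

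**1.1.** Over any base, an extension $G$ of an abelian scheme $A$ by a torus $T$ is equivalent to a homomorphism

$$q:X\longrightarrow C,$$

where $X$ is the character group of $T$ and $C$ is the dual of $A$. This is Cartier duality for 1-motives ([D74] §10.2), and it commutes with base change. Homomorphisms $G'\to G$ correspond to pairs $u:C\to C'$, $g:X\to X'$ with $uq=q'g$.

Over a field, such a pair defines an isogeny exactly when $u$ is an isogeny and $g\otimes\mathbb Q$ is bijective. In particular, if $C=C'$ and $G,G'$ are isogenous over $\mathbb C$, then some $u\in\operatorname{End}^0(C)^\times$ satisfies

$$u\big(q(X)\otimes\mathbb Q\big)=q'(X')\otimes\mathbb Q.\tag{1.1.1}$$

**1.2.** Let $G$ be defined over $k$, with $X$ constant, and put $X_\ell=X\otimes\mathbb Z_\ell$. The Galois module $\mathcal T_\ell=\operatorname{Hom}(T_\ell G,\mathbb Z_\ell(1))$ is an extension of $X_\ell$ by $T_\ell C$. After choosing a $\mathbb Z_\ell$-linear splitting, an element $\sigma\in\operatorname{Gal}(\bar k/k)$ acts by

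$$\begin{pmatrix}\rho(\sigma)&\kappa(\sigma)\\0&1\end{pmatrix}.$$

Here $\rho$ is the representation on $T_\ell C$, and $\kappa(\sigma)\in\operatorname{Hom}(X,T_\ell C)$ is the Kummer cocycle of the point $q$ of the abelian variety $\operatorname{Hom}(X,C)$.

**1.3.** We use the following three theorems. Let $C$ be an abelian variety over $k$, and let $\mathbf G_\ell$ be the identity component of the Zariski closure of the Galois image in $\operatorname{GL}(V_\ell C)$.

(a) (Faltings [F83].) The group $\mathbf G_\ell$ is reductive and its commutant is $\operatorname{End}^0(C)\otimes\mathbb Q_\ell$. Two abelian varieties over a number field whose $\ell$-adic representations have the same traces are isogenous.

(b) (Pink [P98], Corollary 5.11.) The irreducible constituents of $V_\ell C\otimes\overline{\mathbb Q}_\ell$ under $\mathbf G_\ell$ are minuscule. That is, the weights of each one form a single orbit of the Weyl group.

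(c) (Ribet [R79], Hindry [H88], Appendix 2; see also Jossen [Jo14], Theorem 2.) Let $b$ be a rational point of an abelian variety $D$ over $k$, and let $B$ be the identity component of the Zariski closure of $\mathbb Zb$. On the kernel of the Galois action on $T_\ell D$, the Kummer cocycle of $b$ is a homomorphism whose image is an open subgroup of $T_\ell B$.

**1.4.** Let $G$ and $G'$ be given by $q:X\to C$ and $q':X'\to C$, with the same $C$ and with $X,X'$ constant. Put

$$D=\operatorname{Hom}(X,C)\times\operatorname{Hom}(X',C),\qquad b=(q,q')\in D(k),$$

and define $B\subset D$ as in 1.3 (c). This way of packaging extension classes is the one used by Deligne and Bertolin to describe the unipotent radical of the motivic Galois group of a 1-motive [B03]. We write

$$H=H_1(C(\mathbb C),\mathbb Q),\qquad W=H_1(B(\mathbb C),\mathbb Q)\subset\operatorname{Hom}(X,H)\oplus\operatorname{Hom}(X',H).$$

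We identify $H\otimes\mathbb Q_\ell$ with $V_\ell C$, and $W\otimes\mathbb Q_\ell$ with $V_\ell B$.

**1.5. Lemma**

*Let $F$ be a field of characteristic zero. Suppose that there are a unit $u$ of $\operatorname{End}^0(C)\otimes F$ and an isomorphism $g:X\otimes F\to X'\otimes F$ such that*

$$um=m'g\qquad\text{for all }(m,m')\in W.$$

*Then $G$ and $G'$ are isogenous over $\bar k$.*

PROOF: The equations are linear in $(u,g)$ with rational coefficients, and invertibility is a Zariski open condition. Hence there is an invertible solution over $\mathbb Q$. After scaling, we may assume that it is integral.

The homomorphism $D\to\operatorname{Hom}(X,C)$ given by $(x,x')\mapsto ux-x'g$ vanishes on the homology of $B$, hence on $B$. Choose $n\ge1$ with $nb\in B$. Then $(nu)q=q'(ng)$, and we conclude by 1.1. ∎

## 2. Frobenius elements and extension classes

In this section $G$ and $G'$ are locally isogenous with bound $N$, and $X,X'$ are constant. We take a prime $\ell>\max(N,2)$. Let $\Gamma$ be the open subgroup of $\operatorname{Gal}(\bar k/k)$ that acts trivially on $\mathcal T_\ell/\ell\mathcal T_\ell$ and on $\mathcal T'_\ell/\ell\mathcal T'_\ell$.

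**2.1. Lemma**

*For every $\sigma\in\Gamma$ there are isomorphisms $u:T_\ell C\to T_\ell C'$ and $g:X_\ell\to X'_\ell$, and a homomorphism $y:X_\ell\to T_\ell C'$, such that*

$$u\rho(\sigma)=\rho'(\sigma)u,\qquad u\kappa(\sigma)-\kappa'(\sigma)g=(\rho'(\sigma)-1)y.\tag{2.1.1}$$

PROOF: The equations say that the isomorphism $\left(\begin{smallmatrix}u&y\\0&g\end{smallmatrix}\right):\mathcal T_\ell\to\mathcal T'_\ell$ intertwines the two actions of $\sigma$.

Local isogeny persists over the fixed field of $\Gamma$. Suppose first that $\sigma$ is a Frobenius element at a good prime of this field, not above $\ell$, at which an isogeny of degree at most $N$ exists. Its degree is prime to $\ell$, so it gives an isomorphism of the above triangular form.

The isogeny is defined over a finite field, so this isomorphism intertwines the actions of $\sigma^n$ for some $n\ge1$. Both actions of $\sigma$ are congruent to $1$ modulo $\ell$, hence satisfy $\sigma=\exp(\frac1n\log\sigma^n)$. Therefore they are intertwined as well.

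By Chebotarev's theorem, these Frobenius elements are dense in the image of $\Gamma$ in $\operatorname{GL}(\mathcal T_\ell)\times\operatorname{GL}(\mathcal T'_\ell)$. The triples $(u,g,y)$ range over a compact set, so the assertion follows for every $\sigma$. ∎

For the rest of the section we assume that $C'=C$ and $X\neq0$, and we use the notation of 1.4.

**2.2. Proposition**

*Let $h\in\Gamma$ and $(m,m')\in W\otimes\mathbb Q_\ell$. There are an element $u\in\operatorname{GL}(T_\ell C)$ commuting with $\rho(h)$ and an isomorphism $g:X_\ell\to X'_\ell$ such that $um=m'g$.*

PROOF: The assertion does not change if we multiply $(m,m')$ by a power of $\ell$. By 1.3 (c), applied over the fixed field of $\Gamma$, we may therefore assume that

$$(m,m')=(\kappa(\tau),\kappa'(\tau))$$

for some $\tau\in\Gamma$ with $\rho(\tau)=1$.

Apply Lemma 2.1 to $\sigma_n=\tau h^{\ell^n}$, and let $(u_n,g_n,y_n)$ be the resulting triples. The element $u_n$ commutes with $\rho(h)^{\ell^n}$. Taking logarithms shows that it commutes with $\rho(h)$.

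As $n\to\infty$, the actions of $h^{\ell^n}$ tend to the identity. Thus $\rho(\sigma_n)\to1$, $\kappa(\sigma_n)\to m$ and $\kappa'(\sigma_n)\to m'$. We conclude by passing to the limit in (2.1.1) along a convergent subsequence of the triples. ∎

**2.3.** Assume now that $\mathcal E=\operatorname{End}^0(C)$ is commutative. Choose a number field $F$ with $\mathcal E\otimes F=F^J$ for a finite set $J$. Let $H\otimes F=\bigoplus_{j\in J}H_j$ be the corresponding decomposition.

By Poincaré's reducibility theorem, $B$ is the identity component of the common kernel of the homomorphisms $D\to C$ that vanish on $B$. These homomorphisms span an $\mathcal E$-submodule of $\mathcal E\otimes(X\oplus X')$, and $W$ is its annihilator. Consequently

$$W\otimes F=\bigoplus_{j\in J}H_j\otimes_FW_j,\qquad W_j\subset X_F^*\oplus X_F'^*,\tag{2.3.1}$$

where $X_F^*=\operatorname{Hom}(X,F)$.

Put $V=\bigoplus_jW_j$, with its natural action of $F^J$. Let $\pi:V\to X_F^*$ and $\pi':V\to X_F'^*$ be the linear maps that restrict to the two projections on each $W_j$. Set

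$$R=\ker\pi,\qquad R'=\ker\pi'.$$

**2.4. Lemma**

*Fix an embedding $F\to\mathbb Q_\ell$. For every $w\in V\otimes_F\mathbb Q_\ell$ there is $c\in(\mathbb Z_\ell^\times)^J$ such that, for all $s\in\mathbb Q_\ell^J$,*

$$sw\in R\otimes_F\mathbb Q_\ell\iff csw\in R'\otimes_F\mathbb Q_\ell.$$

PROOF: By 1.3 (a), the spaces $H_{j,\ell}=H_j\otimes_F\mathbb Q_\ell$ are absolutely irreducible representations of $\mathbf G_\ell$, pairwise non-isomorphic over $\overline{\mathbb Q}_\ell$. By 1.3 (b), two of them with a common weight would have the same highest weight. So their sets of weights are disjoint.

It follows that the elements of $\mathbf G_\ell$ whose characteristic polynomials on the $H_{j,\ell}$ are pairwise coprime form a non-empty Zariski open set. This set contains $\rho(h)$ for some $h\in\Gamma$. Every endomorphism commuting with $\rho(h)$ preserves each $H_{j,\ell}$.

Write $w=(w_j)$ and choose non-zero vectors $v_j\in H_{j,\ell}$. Apply Proposition 2.2 to $h$ and to $(m,m')=\sum_jv_j\otimes w_j$. If $g^*$ denotes the transpose of $g$, we obtain for each $j$

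$$u(v_j)\otimes\pi(w_j)=v_j\otimes g^*\pi'(w_j).$$

If $\pi(w_j)=0$, then $\pi'(w_j)=0$, and we put $c_j=1$. Otherwise $v_j$ is an eigenvector of $u$. Its eigenvalue is a unit because $u\in\operatorname{GL}(T_\ell C)$, and we let $c_j$ be the inverse of this eigenvalue.

In both cases $\pi(w_j)=g^*\pi'(c_jw_j)$. Hence $\pi(sw)=g^*\pi'(csw)$ for every $s$, and $g^*$ is invertible. ∎

The scalars $c$ depend on $w$ and on $\ell$. We now remove this dependence.

**2.5. Proposition**

*There is $c\in(F^\times)^J$ such that $cR=R'$.*

PROOF: The conclusion of Lemma 2.4 is symmetric in $R$ and $R'$. It is therefore enough to deduce from it that $cR\subset R'$ for some invertible $c$.

Let $L$ be the function field over $F$ of the vector space $R$, and let $w\in R\otimes_FL$ be its generic point. Consider the following $L$-subspaces of $L^J$:

$$S=\{s: sw\in R\otimes_FL\},\qquad S'=\{s: sw\in R'\otimes_FL\},$$

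$$Z=\{z: zS\subset S\},\qquad Y=\{c: cS\subset S'\}.$$

Their formation commutes with extension of the field $L$.

For $\ell$ split completely in $F$ there are embeddings $\iota:L\to\mathbb Q_\ell$, since $\mathbb Q_\ell$ has infinite transcendence degree. For any embedding $\iota$ with $\ell>\max(N,2)$, Lemma 2.4 applied to $\iota(w)$ gives

$$c(\iota)\in(\mathbb Z_\ell^\times)^J\quad\text{with}\quad c(\iota)\,(S\otimes_\iota\mathbb Q_\ell)=S'\otimes_\iota\mathbb Q_\ell.$$

So $\dim S=\dim S'$, and no coordinate vanishes identically on $Y$. We can thus choose $c\in Y\cap(L^\times)^J$. Then $cS=S'$ and $Y=cZ$.

The space $Z$ is a unital subalgebra of $L^J$. It therefore consists of the vectors that are constant on the blocks of some partition of $J$. After multiplying $c$ by a unit of $Z$, we may assume that each block contains an index $i$ with $c_i=1$. For any $j$ in that block we get

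$$\iota(c_j)=c_j(\iota)/c_i(\iota)\in\mathbb Z_\ell^\times\qquad\text{for every }\iota\text{ as above.}\tag{2.5.1}$$

Suppose that $c_j\notin F$. Then $c_j$ or its inverse has the form $f_1/f_2$, with $f_1,f_2$ coprime polynomials on $R$ and $f_1$ non-constant. Choose an algebraic point $x$ of $R$ with $f_1(x)=0\neq f_2(x)$. Choose a prime $\ell>\max(N,2)$ that splits completely in the field $F(x)$, and embed this field in $\mathbb Q_\ell$.

The points of $R\otimes_F\mathbb Q_\ell$ whose coordinates are algebraically independent over $F$ are dense, and each of them defines an embedding $\iota$. At such a point close to $x$, the value of $f_1/f_2$ is not a unit. This contradicts (2.5.1).

Hence $c\in(F^\times)^J$. Since $1\in S$, we have $c\in S'$, that is, $cw\in R'\otimes_FL$. As $w$ is generic in $R$, it follows that $cR\subset R'$. ∎

## 3. Study of the extensions of a power of an elliptic curve

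**3.1.** Let $K$ be $\mathbb Q(\sqrt{-3})$ or $\mathbb Q(i)$. Its ring of integers $\mathcal O$ is principal. Let $E$ be an elliptic curve over $\mathbb Q$ with complex multiplication by $\mathcal O$, normalized so that $\mathcal O$ acts on the Lie algebra through its inclusion in $K$.

Points of $E(\mathbb Q)$ that are independent over $\mathbb Z$ are independent over $\mathcal O$. Indeed, complex conjugation separates any relation into its real and imaginary parts.

**3.2. Lemma**

*If $\mathfrak p\nmid6$ is a prime of $K$ of good reduction, then $E(\mathcal O/\mathfrak p^e)$ is a cyclic $\mathcal O$-module for every $e\ge1$.*

PROOF: It suffices to treat each primary component. Let $p$ be the residue characteristic. For $\ell\neq p$ the module $T_\ell E$ is free of rank one over $\mathcal O\otimes\mathbb Z_\ell$. So the $\ell$-primary part embeds in $K/\mathcal O$ and is cyclic.

The $p$-primary part of $E(\mathcal O/\mathfrak p)$ is a cyclic group, and it has no $\mathfrak p$-torsion. Indeed, if $p$ splits, a generator of $\mathfrak p$ reduces to an inseparable isogeny of degree $p$. If $p$ is inert, the reduction is supersingular.

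The $\mathfrak p$-primary component of $E(\mathcal O/\mathfrak p^e)$ is therefore the kernel of reduction to $E(\mathcal O/\mathfrak p)$. The formal logarithm identifies this kernel with the cyclic module $\mathfrak p/\mathfrak p^e$. ∎

**3.3.** We first construct the example in dimension 4. Take $\mathcal O=\mathbb Z[t]$ with $t^2=t-1$. Let $E$ be the curve $y^2=x^3+17$, which has good reduction away from $102$ and rank 2 over $\mathbb Q$ ([S09], Example III.2.4). Choose independent points $P_1,P_2\in E(\mathbb Q)$, and regard $P=(P_1,P_2)$ as a column in $E^2(K)$. Put

$$\alpha=\begin{pmatrix}0&1\\1&t\end{pmatrix},\qquad\delta=\begin{pmatrix}1&0\\0&t\end{pmatrix}.$$

We have $\alpha^2=t\alpha+1$. The discriminant $t+3$ of this equation has norm 13, so it is not a square in $K$. Thus $K[\alpha]$ is a field, with $\mathbb Q$-basis $1,t,\alpha,t\alpha$.

Let $G$ and $G'$ be the semi-abelian schemes over $\mathcal O[1/102]$ defined by the following maps $\mathbb Z^2\to E^2$, given on the standard basis:

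$$q=(P,\ \alpha P),\qquad q'=(P,\ t\alpha P).$$

**3.4. Lemma**

*Let $\Lambda$ be an $\mathcal O$-submodule of finite index of the module $\mathcal O^2$ of row vectors, with $\Lambda\alpha\subset\Lambda$. There is $g\in\operatorname{SL}_2(\mathbb Z)$ such that $\Lambda g=\Lambda\delta$.*

PROOF: The map $\operatorname{SL}_2(\mathbb Z)\to\operatorname{SL}_2(\mathbb Z/n)$ is onto for all $n$. It therefore suffices to solve the problem in $\operatorname{SL}_2(\mathbb Z_\ell)$ for each prime $\ell$.

At a prime $\mathfrak l$ of $\mathcal O$ we can write

$$\Lambda_{\mathfrak l}=\mathfrak l^d\big(\mathcal O_{\mathfrak l}v+\mathfrak l^f\mathcal O_{\mathfrak l}^2\big)$$

with $v$ primitive and $d,f\ge0$. If $f=0$, there is no condition at $\mathfrak l$.

If $f\ge1$, then $v$ is an eigenvector of $\alpha$ modulo $\mathfrak l^f$. Since $(v_1,v_2)\alpha=(v_2,v_1+tv_2)$, the coordinate $v_1$ is a unit, and we may take $v=(1,a)$. Then $v\delta=(1,a')$ with $a'=ta$, and

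$$a^2\equiv ta+1,\qquad a'^2\equiv t^2(a'+1)\pmod{\mathfrak l}.$$

In particular $a$, $a'$ and $a'+1$ are units, and

$$t\equiv a-a^{-1},\qquad t-1\equiv a'^2/(a'+1)\pmod{\mathfrak l}.\tag{3.4.1}$$

It is enough to find $g\in\operatorname{SL}_2(\mathbb Z_\ell)$ carrying the line through $(1,a)$ to the line through $(1,a')$, at each $\mathfrak l\mid\ell$ with $f\ge1$. There are three cases.

(i) *$\ell=3$.* Here $t\equiv-1$, and $a^2+a-1$ has no root in $\mathcal O/\mathfrak l=\mathbb F_3$. So $f=0$.

(ii) *$\ell$ is inert.* The reduction of $t$ is not in $\mathbb F_\ell$. By (3.4.1), neither are the reductions of $a$ and $a'$. So $(1,a)$ and $(1,a')$ are $\mathbb Z_\ell$-bases of $\mathcal O_{\mathfrak l}$. For each $\lambda\in\mathcal O_{\mathfrak l}^\times$ there is then a unique $g_\lambda\in\operatorname{GL}_2(\mathbb Z_\ell)$ with $(1,a)g_\lambda=\lambda(1,a')$. Its determinant is $\operatorname{Norm}(\lambda)\det g_1$. The norm is surjective on units, so some $g_\lambda$ has determinant 1.

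(iii) *$\ell$ splits.* The two images of $t$ in $\mathbb F_\ell$ are distinct. If $f\ge1$ at both primes above $\ell$, then (3.4.1) shows that the two values of $a$ are distinct modulo $\ell$, and so are the two values of $a'$. The group $\operatorname{SL}_2(\mathbb Z_\ell)$ is transitive on ordered pairs of points of $\mathbb P^1(\mathbb Z_\ell)$ that are distinct modulo $\ell$, so $g$ exists. If $f\ge1$ at only one prime, transitivity on $\mathbb P^1(\mathbb Z_\ell)$ suffices. ∎

**3.5. Proposition**

*The schemes $G$ and $G'$ of 3.3 are isomorphic over $\mathcal O/\mathfrak p^e$ for all $\mathfrak p\nmid102$ and $e\ge1$. They are not isogenous over $\mathbb C$.*

PROOF: Let $Q$ generate the $\mathcal O$-module $E(\mathcal O/\mathfrak p^e)$. Write the reductions of $P_1,P_2$ as $x_1Q,x_2Q$, with $x_1,x_2\in\mathcal O$ not both zero. The reductions of $q$ and $q'$ are $MQ$ and $M\delta Q$, where

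$$M=\begin{pmatrix}x_1&x_2\\x_2&x_1+tx_2\end{pmatrix}=x_1+x_2\alpha.$$

The matrix $M$ is invertible over $K$ and commutes with $\alpha$. So Lemma 3.4 applies to its row module $\Lambda=\mathcal O^2M$. It gives $g\in\operatorname{SL}_2(\mathbb Z)$ such that $Mg$ and $M\delta$ have the same row module. Thus $uMg=M\delta$ for some $u\in\operatorname{GL}_2(\mathcal O)$. By 1.1, the pair $(u,g^{-1})$ defines an isomorphism of the reductions.

Suppose now that $u\in\operatorname{GL}_2(K)$ satisfies (1.1.1). Since $P_1,P_2$ are independent over $\mathcal O$, a matrix in $M_2(K)$ is determined by its value at $P$. Hence there are rational numbers $r_1,\dots,r_4$ with

$$u=r_1+r_2t\alpha,\qquad u\alpha=r_3+r_4t\alpha.$$

Using $t\alpha^2=t-\alpha+t\alpha$, we obtain

$$r_2t+(r_1-r_2)\alpha+r_2t\alpha=r_3+r_4t\alpha.$$

So $r_1=r_2=0$ and $u=0$, a contradiction. ∎

**3.6.** We turn to dimension 5. Take $\mathcal O=\mathbb Z[i]$, and let $E$ be the curve $y^2=x^3-82x$, which has good reduction away from $82$. Its rational torsion is generated by $(0,0)$ ([S09], Proposition X.6.1).

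The descent homomorphism $E(\mathbb Q)\to\mathbb Q^\times/\mathbb Q^{\times2}$ sends $(-1,9)$, $(-8,12)$ and $(0,0)$ to the independent classes $-1$, $-2$ and $-82$. Hence the points

$$P_1=2\cdot(-1,9),\qquad P_2=2\cdot(-8,12)$$

are independent. Define two columns in $E^3(\mathbb Q)$ by

$$\xi=(P_1,P_2,0),\qquad\eta=(0,P_1,P_2).$$

**3.7. Lemma**

*(1) Let $p\nmid82$, $e\ge1$ and $\gamma\in\operatorname{GL}_2(\mathbb Z)$. There is an automorphism $u$ of $E^3$ over $\mathbb Z/p^e$, given by a matrix in $\operatorname{GL}_3(\mathcal O)$, such that $u(\xi,\eta)=(\xi,\eta)\gamma$ modulo $p^e$.*

*(2) If $u\in M_3(K)$ and $\gamma\in M_2(K)$ satisfy $u(\xi,\eta)=(\xi,\eta)\gamma$ in $E^3(K)\otimes\mathbb Q$, then $\gamma$ is scalar.*

PROOF: (1) If $p\equiv1\pmod4$, put $\mathcal O'=\mathcal O$. Then $\mathbb Z/p^e=\mathcal O/\mathfrak p^e$, the ring $\mathcal O'$ acts on $E$ over $\mathbb Z/p^e$, and $E(\mathbb Z/p^e)$ is a cyclic $\mathcal O'$-module by Lemma 3.2.

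If $p\equiv3\pmod4$, put $\mathcal O'=\mathbb Z$. Then $E(\mathbb F_p)$ has order $p+1$. If it contains $(\mathbb Z/d)^2$, the Weil pairing gives $d\mid p-1$, so $d\le2$. Since $E(\mathbb Z/p^e)\cong\mathbb Z/p^{e-1}\times E(\mathbb F_p)$, the group $2E(\mathbb Z/p^e)$ is cyclic.

In both cases we can write the reductions of $P_1,P_2$ as $x_1Q,x_2Q$, with $x_1,x_2\in\mathcal O'$ not both zero. Absorbing their greatest common divisor into $Q$, we may assume that they are coprime. Then $(\xi,\eta)$ reduces to $MQ$, where

$$M=\begin{pmatrix}x_1&0\\x_2&x_1\\0&x_2\end{pmatrix}.$$

The maximal minors $x_1^2,x_1x_2,x_2^2$ generate the unit ideal. So $M$ consists of the first two columns of some $v\in\operatorname{GL}_3(\mathcal O')$. The matrix $u=v\operatorname{diag}(\gamma,1)v^{-1}$ satisfies $uM=M\gamma$.

(2) Let $e_1,e_2,e_3$ be the standard basis of $K^3$. Comparing the coefficients of $P_1$ and of $P_2$ gives

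$$u(e_1,e_2)=(e_1,e_2)\gamma,\qquad u(e_2,e_3)=(e_2,e_3)\gamma.$$

The two resulting expressions for $ue_2$ give $\gamma_{12}e_1+\gamma_{22}e_2=\gamma_{11}e_2+\gamma_{21}e_3$. Hence $\gamma$ is scalar. ∎

Let $X=\mathbb Z^2$, with the non-trivial element of $\operatorname{Gal}(K/\mathbb Q)$ acting by $\operatorname{diag}(1,-1)$. For $n\in\mathbb Z$ define $q_n:X\to E^3$ by

$$q_n=\big(\xi,\ i(\eta+n\xi)\big)=(\xi,\eta)\gamma_n,\qquad\gamma_n=\begin{pmatrix}1&in\\0&i\end{pmatrix}.$$

This map is Galois equivariant. It defines a semi-abelian scheme $G_n$ of relative dimension 5 over $\mathbb Z[1/82]$.

**3.8. Proposition**

*The schemes $G_n$ are all isomorphic over $\mathbb Z/p^e$, for every $p\nmid82$ and $e\ge1$. They are pairwise non-isogenous over $\mathbb C$.*

PROOF: By Lemma 3.7 (1), there is an automorphism $u$ over $\mathbb Z/p^e$ with $u\xi=\xi$ and $u\eta=\eta+n\xi$. It commutes with multiplication by $i$, so $uq_0=q_n$. By 1.1, the reductions of $G_0$ and $G_n$ are isomorphic.

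Suppose that $G_m$ and $G_n$ are isogenous over $\mathbb C$. Then $uq_m=q_ng$ for some $u\in\operatorname{GL}_3(K)$ and $g\in\operatorname{GL}_2(\mathbb Q)$. By Lemma 3.7 (2), the matrix $\gamma_ng\gamma_m^{-1}$ is a non-zero scalar $\lambda$. Thus

$$g=\lambda\gamma_n^{-1}\gamma_m=\lambda\begin{pmatrix}1&i(m-n)\\0&1\end{pmatrix}.$$

Since $g$ has rational entries, $m=n$. ∎

Complex multiplication is used only to keep the dimension small, as the next statement shows.

**3.9. Proposition**

*Let $A_0$ be a non-zero abelian variety over $k$, of dimension $d$. Over a finite extension of $k$ there are infinitely many semi-abelian varieties with abelian quotient isogenous to $A_0^{2d+1}$ that are pairwise non-isogenous over $\mathbb C$ and have isomorphic reductions at every prime of good reduction of $A_0$.*

PROOF: Put $n=2d+1$ and $m=2d+2$. After extending $k$, choose a column $P$ of $m$ points of $A_0(k)$ that are independent over $\operatorname{End}^0(A_0)$. For each primitive vector $v\in\mathbb Z^m$, choose a surjection $\varphi_v:\mathbb Z^m\to\mathbb Z^n$ with kernel $\mathbb Zv$. Put

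$$X_v=\{M\in M_{n\times m}(\mathbb Z):\operatorname{tr}(\varphi_vM^{\mathsf T})=0\},\qquad q_v:X_v\to A_0^n,\quad M\mapsto MP.$$

At a good prime, the reductions of the $m$ points generate a finite group $\Phi$, which can be generated by $2d$ elements. Let $\Lambda$ be the kernel of $\mathbb Z^m\to\Phi$. For every prime $\ell$, the image of $\Lambda$ in $\mathbb F_\ell^m$ has dimension at least 2, so $\varphi_v$ does not vanish on it. The form $\operatorname{tr}(\varphi_vM^{\mathsf T})$ therefore maps the matrices with rows in $\Lambda$ onto $\mathbb Z$. It follows that the reduction of $q_v$ maps $X_v$ onto $\Phi^n$.

The group $\Phi^n$ needs fewer than $nm-1=\operatorname{rank}X_v$ generators. By the theory of elementary divisors, any two surjections $\mathbb Z^{nm-1}\to\Phi^n$ then differ by an automorphism of the source. So the reductions of the semi-abelian varieties defined by the $q_v$ are isomorphic.

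Suppose that $q_v$ and $q_{v'}$ define isogenous varieties. By (1.1.1) and the independence of the points, left multiplication by some $u\in\operatorname{GL}_n(\operatorname{End}^0A_0)$ carries $X_v\otimes\mathbb Q$ onto $X_{v'}\otimes\mathbb Q$.

For non-zero $w\in\mathbb Q^m$, this multiplication preserves the space of matrices $aw^{\mathsf T}$ with $a\in(\operatorname{End}^0A_0)^n$. That space meets $X_v\otimes\mathbb Q$ in dimension $n$ if $w\in\mathbb Qv$, and in dimension $n-1$ otherwise. Hence $v'=\pm v$. ∎

## 4. Proof of the main theorem

**4.1.** PROOF of the main theorem: Parts (2) and (3) are Propositions 3.5 and 3.8.

In part (1), an isogeny over $\bar k$ reduces to an isogeny of the same degree at almost all primes. Conversely, suppose that $G$ and $G'$ are locally isogenous. This property is preserved when we extend $k$ or replace $G'$ by an isogenous variety. So we may assume that $X$ and $X'$ are constant.

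By Lemma 2.1, the groups $X$ and $X'$ have the same rank $r$, and $\rho$ and $\rho'$ have the same traces on $\Gamma$. By 1.3 (a), $C$ and $C'$ are isogenous over $\bar k$. After extending $k$ and composing $q'$ with an isogeny, we may assume that $C'=C$. If $r=0$ or $C=0$, there is nothing more to prove.

Suppose that $r=1$, and identify $X$ and $X'$ with $\mathbb Z$. By Proposition 2.2, an element $(m,m')\in W$ has $m=0$ if and only if $m'=0$. So both projections $B\to C$ have finite kernel. Abelian varieties up to isogeny form a semisimple category, so these two maps differ by a unit $u$ of $\operatorname{End}^0(C)$. Then $um=m'$ on $W$, and Lemma 1.5 applies.

Suppose that $\operatorname{End}^0(A)$ is commutative, so that $\operatorname{End}^0(C)$ is commutative too. By Proposition 2.5, there is $c\in(F^\times)^J$ such that $\pi$ and $\pi'\circ c$ have the same kernel. Their targets have the same dimension. So there is an isomorphism $g:X\otimes F\to X'\otimes F$ with $\pi=g^*\circ\pi'\circ c$.

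For $(m,m')=v_j\otimes w_j$, with $v_j\in H_j$ and $w_j\in W_j$, we obtain

$$m'g=v_j\otimes g^*\pi'(w_j)=c_j^{-1}v_j\otimes\pi(w_j)=c^{-1}m.$$

By (2.3.1), the identity $c^{-1}m=m'g$ holds on all of $W$. Lemma 1.5 applies with $u=c^{-1}$.

Finally, if $\dim G\le3$, then either $\dim T\le1$, or $\dim A\le1$ and $\operatorname{End}^0(A)$ is commutative. ∎

**4.2.** PROOF of Corollary 0.2: We use the notation of 3.6. For $p\nmid246$, the point $(-1,9)$ does not reduce to a point of order 2, so $P_1\neq0$ modulo $p$. Each of $\xi$, $\eta$ and $\xi-\eta$ has $P_1$ as a coordinate. Hence the sections $0,\xi,\eta$ of $E^3$ over $\mathbb Z[1/246]$ are disjoint. By Lemma 3.7 (1), so are the sections $0,\xi,\eta+n\xi$.

Let $Y_n$ be the blow-up of $E^3$ along these last three sections. It is smooth and projective over $\mathbb Z[1/246]$, and its formation commutes with base change. Lemma 3.7 (1) gives $Y_n\cong Y_0$ over $\mathbb Z/p^e$.

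The blow-down is the Albanese map of $Y_n$. So a complex isomorphism $Y_m\to Y_n$ induces an automorphism of the variety $E^3$ that carries $\{0,\xi,\eta+m\xi\}$ onto $\{0,\xi,\eta+n\xi\}$.

The linear part of this automorphism maps $\mathbb Z\xi+\mathbb Z\eta$ onto itself. By Lemma 3.7 (2), it acts on this lattice by $\pm1$. The two triples therefore have the same set of differences. For the index $n$, the non-zero differences are

$$\pm\xi,\qquad\pm(\eta+n\xi),\qquad\pm(\eta+(n-1)\xi).$$

Hence $m=n$. ∎

**4.3. Remarks:**

(1) Multiplying by a split torus does not change the image of $q$. By (1.1.1), parts (2) and (3) of the main theorem therefore hold in every dimension at least 4 and at least 5, respectively.

(2) By Chebotarev's theorem and compactness, every element of $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on the lattices $T_\ell G_n$ by conjugate matrices. By [J95] and Proposition 3.8, the representations $V_\ell G_n$ are nevertheless pairwise non-isomorphic on every open subgroup.

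(3) We do not know whether infinitely many isogeny classes can share their reductions already in dimension 4, or whether a pair as in part (2) exists over $\mathbb Q$.
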